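\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[Fat coordinate subspaces]{Fat coordinate subspaces via socle monomials and Alexander duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

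\begin{abstract}
An intersection of powers of monomial primes defines a union of fat coordinate subspaces; tetrahedral curves are the case of height two in four variables. We characterize when such an ideal is Cohen-Macaulay, or sequentially Cohen-Macaulay, for any number of variables and any heights. If the heights are at most $h$, the criterion consists of explicit linear inequalities, congruences with moduli at most $h!$, and tests on ideals with exponents at most $2h+1$. For fixed $h$ it can be checked in polynomial time. In bounded dimension, the Cohen-Macaulay property of the unmixed ideals can also be decided in polynomial time, but the sequential property is coNP-complete.
\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

The aim of this paper is to determine from its exponents when an ideal of the form
\[ I(p)=\bigcap_{\emptyset \ne D \subseteq [n]} P_D^{\,p_D} \subset S=k[x_1,\dots,x_n] \]
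is Cohen-Macaulay. Here $k$ is a field, $[n]=\{1,\dots,n\}$, $P_D=(x_i : i \in D)$, and the $p_D$ are nonnegative integers. These are the \emph{monomial ideals of intersection type} of Herzog and Vladoiu \cite{HV}, and they define unions of fat coordinate subspaces of $\pr^{n-1}$. We allow embedded components and components of different heights, and so we treat the sequentially Cohen-Macaulay property as well. We abbreviate Cohen-Macaulay as CM.

The first interesting case is that of the six coordinate lines in $\pr^3$, where $I(p)$ defines a \emph{tetrahedral curve}. Schwartau \cite{S} settled the curves supported on a quadrilateral. Migliore and Nagel \cite{MN} gave a reduction algorithm for all tetrahedral curves and asked for explicit conditions on the six exponents. Francisco \cite[Theorem 5.3]{F} found them: they are a few linear inequalities and one parity condition. His proof passes through polarization and Alexander duality to Fr\"oberg's theorem on chordal graphs \cite{Fr}, and it needs the ideal to be unmixed of height two. He names more variables, greater height, and ideals that are not unmixed as the directions in which one would like to continue. Taken together, they amount to the following.

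\begin{question} \label{q.main}
Can the CM ideals $I(p)$, and the sequentially CM ones, be identified by explicit conditions on $p$, for arbitrary $n$ and arbitrary heights?
\end{question}

The closest general result we know is due to Minh and Trung \cite[Theorem 1.6]{MT}, whose method had been used for tetrahedral curves by Giang and Hoa \cite{GH}. An unmixed $I(p)$ is CM if and only if certain systems of linear inequalities in $n$ unknowns have no solution in nonnegative integers, one system for each non-CM subcomplex of the support. The number of systems can be exponential in the number of components, and each is an integer program whose dimension grows with $n$. For equal exponents more is known: all symbolic powers of a Stanley-Reisner ideal are CM exactly when the complex is a matroid \cite{MT,V}.

From height three on, an answer to Question~\ref{q.main} must have a homological part, since the six-vertex projective plane gives an ideal with exponents $0$ and $1$ that is CM in some characteristics only. What one can ask is that the homological part involve only small exponents, and that all the arithmetic of large exponents be made explicit. We obtain such an answer.

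For a vector $a$, write $a(D)=\sum_{i\in D}a_i$. An \emph{anchor} is a pair $(C,\alpha)$, with $\emptyset\ne C\subseteq[n]$ and $\alpha\in\N^C$, such that
\begin{equation} \label{e.anchor}
\alpha(C)=p_C-1 \quad\text{and}\quad \alpha(U)\ge p_U \ \text{ for all } \emptyset\ne U\subsetneq C.
\end{equation}
Its \emph{completion} $b\in\N^n$ agrees with $\alpha$ on $C$ and is given elsewhere by
\begin{equation} \label{e.completion}
b_v=\max_{U\subsetneq C}\bigl(p_{U\cup\{v\}}-\alpha(U)\bigr) \qquad (v\notin C),
\end{equation}
where $U$ may be empty. Put $\hat b_i=\max(b_i-2,0)$. The \emph{test vector} $q$ of the anchor is
\begin{equation} \label{e.test}
q_D=\max\bigl(p_D-\hat b(D),0\bigr) \ \text{ if } |D|\le|C|, \qquad q_D=0 \ \text{ otherwise.}
\end{equation}
The \emph{critical} anchors (Definition~\ref{d.critical}) are those that solve one of an explicit list of $|C|\times|C|$ linear systems with coefficients $0,\pm1$. Their number is bounded independently of the size of the exponents. Our main result is Theorem~\ref{t.main}:

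\begin{introtheorem}
The ring $S/I(p)$ is sequentially CM if and only if each critical anchor $(C,\alpha)$, with completion $b$ and test vector $q$, satisfies:
\begin{enumerate}[(i)]
\item $b(D)\ge p_D$ for all $D\ne C$ with $|D|\le|C|$;
\item $S/I(q)$ is sequentially CM.
\end{enumerate}
When (i) holds, no entry of $q$ exceeds $2|C|+1$. The ring is CM if and only if, in addition, the sets $C$ of all critical anchors have the same size.
\end{introtheorem}

Our second result, Theorem~\ref{t.final}, says how explicit this criterion is, treats the opposite regime of small dimension, and shows that the bound on the height cannot simply be dropped. In algorithmic statements the characteristic of $k$ is fixed, and the input is $n$ (in unary) together with the list of pairs $(D,p_D)$ with $p_D>0$, the exponents being written in binary.

\begin{introtheorem}
\begin{enumerate}[(a)]
\item Fix $h$, and suppose that $p_D=0$ for $|D|>h$. Whether $S/I(p)$ is CM, and whether it is sequentially CM, can be decided in polynomial time. Over a given field, both answers depend only on which of $O(n^{3h-1})$ explicit linear inequalities and congruences $p$ satisfies. Each involves at most $3h$ exponents, and the moduli are at most $h!$.
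\item Fix $d$, and suppose that $p_D=0$ for $|D|\ne n-d$. Whether $S/I(p)$ is CM can be decided in polynomial time.
\item Deciding whether $S/I(p)$ is sequentially CM is coNP-complete for rings of dimension four, even if all exponents are at most $n$.
\end{enumerate}
\end{introtheorem}

Tetrahedral curves are the case $h=2$ of (a) and the case $d=2$ of (b). By (a), parity is the only kind of congruence needed in height two, however many variables there are. In height $c$, congruences modulo $c$ do occur (Example~\ref{e.modc}). We do not determine the complexity of the ordinary CM property when height and dimension are both unbounded.

The proof of the main theorem has four steps.
\begin{itemize}
\item A syzygy that obstructs the sequentially CM property has its multidegree just above the completion of an anchor, and so it survives in $I(q)$.
\item Alexander duality shows that the inequalities (i) are necessary, and these make $q$ small.
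\item An anchor that is not critical lies in the middle of a segment of anchors along which the completion varies linearly.
\item Because (i) holds at both ends of the segment, the test vector does not change near its middle. One can therefore slide the anchor until it is critical.
\end{itemize}

The use of the Alexander dual of the polarization comes from \cite{F}. The sliding argument is in the spirit of the reflection argument of Hayes and Larman \cite{HL} for integer hulls. To check condition (ii) we use a form of Cartan's test for involutivity, as interpreted by Serre in the appendix to \cite{GS}, or equivalently of the Bayer-Stillman criterion \cite{BS}. This is only a tool here, and we include a proof of the version we need.

The paper is arranged as follows. Section~\ref{s.prelim} collects background on the dimension filtration, polarization, and linear resolutions. In Section~\ref{s.equivalent} we restate Question~\ref{q.main} in terms of anchors, and in Section~\ref{s.critical} we reduce to the critical ones and prove the main theorem. Section~\ref{s.final} deals with bounded dimension.

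\section{Preliminaries on filtrations, polarization, and linear resolutions} \label{s.prelim}

Throughout, $I=I(p)$. We write $x_D=\prod_{i\in D}x_i$, $|a|=a([n])$, and $\one_D$ for the indicator vector of $D$, with $\one=\one_{[n]}$. Vectors are compared entrywise. A monomial $x^a$ lies in $I$ if and only if $a(D)\ge p_D$ for all $D$. The zero module counts as CM, with projective dimension and regularity $-\infty$. For standard facts on monomial ideals we refer to \cite{HHbook}.

\subsection{The dimension filtration} \label{sub.filt}

For $1\le c\le n$, let
\[ I_c=\bigcap_{|D|\le c}P_D^{\,p_D} \quad\text{and}\quad M_c=I_{c-1}/I_c, \]
where $I_0=S$. The module $M_c$ embeds in $\bigoplus_{|D|=c}S/P_D^{\,p_D}$, so all its associated primes have height $c$. Hence the $I_c/I$ form the dimension filtration of $S/I$, and $S/I$ is \textbf{sequentially CM} if and only if every $M_c$ is CM; see \cite{Sch}.

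\begin{lemma} \label{l.pd}
The ring $S/I$ is sequentially CM if and only if $\pd S/I_c\le c$ for all $c$. It is CM if and only if it is sequentially CM and at most one $M_c$ is nonzero.
\end{lemma}

\begin{proof}
The module $M_c$ is CM exactly when $\pd M_c\le c$, so the first claim follows from the exact sequences $0\to M_c\to S/I_c\to S/I_{c-1}\to0$. The last nonzero $M_c$ is a submodule of $S/I$ and the first is a quotient of it, so there can be only one if $S/I$ is CM. When there is only one, it equals $S/I$.
\end{proof}

\subsection{Polarization and Alexander duality} \label{sub.polar}

For a monomial ideal $A$, let $A_{\le c}$ be the ideal generated by its monomials of degree at most $c$. The ideal $A$ is \textbf{componentwise linear} if $\reg A_{\le c}\le c$ for all $c$; this is equivalent to the definition of Herzog and Hibi \cite{HH}. By the behavior of regularity in short exact sequences, it is also equivalent to
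\begin{equation} \label{e.layers}
\reg\,(A_{\le c}/A_{\le c-1})\le c \quad\text{for all } c.
\end{equation}

Take variables $y_{i,s}$ with $i\in[n]$ and $s\ge0$, and put
\[ I^*(p)=\Bigl(\,\prod_{i\in D}y_{i,\gamma_i} \ :\ \emptyset\ne D\subseteq[n],\ \gamma\in\N^D,\ \gamma(D)<p_D\Bigr). \]
Polarization commutes with intersections, and the polarization of $P_D^{\,p_D}$ is the intersection of the primes $(y_{i,\gamma_i}:i\in D)$ with $\gamma(D)<p_D$; see \cite{Fa} or \cite[Lemma 2.7]{F}. Thus $I^*(p)_{\le c}$ is the Alexander dual of the polarization of $I_c$. Polarization preserves projective dimension. By Terai's theorem \cite{T}, the projective dimension of the quotient by a squarefree monomial ideal is the regularity of the dual ideal. So $\pd S/I_c=\reg I^*(p)_{\le c}$, and we obtain the following form of a theorem of \cite{HH}.

\begin{proposition} \label{p.dual}
The ring $S/I(p)$ is sequentially CM if and only if $I^*(p)$ is componentwise linear.
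\end{proposition}

The next lemma is of a well-known type; compare \cite{HTT,MT}.

\begin{lemma} \label{l.colon}
Suppose that $S/I$ is sequentially CM, and let $a\in\N^n$.
\begin{enumerate}[(i)]
\item The ring $S/(I_c:x^a)$ is sequentially CM for every $c$.
\item The ideal $(x_D : a(D)<p_D)$ is componentwise linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict a squarefree monomial ideal to a set of variables by keeping the generators that involve only those variables. This commutes with $A\mapsto A_{\le c}$ and, by Hochster's formula, does not raise the regularity. So it preserves componentwise linearity. Now $I_c:x^a=I(p')$, where $p'_D=\max(p_D-a(D),0)$ for $|D|\le c$ and $p'_D=0$ otherwise. After renaming variables, $I^*(p')$ is the restriction of $I^*(p)_{\le c}$ to the $y_{i,s}$ with $s\ge a_i$. The ideal in (ii) is the restriction of $I^*(p)$ to the variables $y_{i,a_i}$.
\end{proof}

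\subsection{Linear resolutions} \label{sub.linear}

In this subsection, $A$ is a squarefree monomial ideal of $R=k[y_1,\dots,y_r]$. A module generated in degree $c$ is \textbf{linearly presented} if its relations are generated in degree $c+1$.

\begin{lemma} \label{l.neighbor}
Suppose that $A$ is componentwise linear, that $u$ is a minimal generator of degree $c$, and that $A_{\le c}\ne(u)$. Then some other minimal generator of degree at most $c$ divides $y_iu$ for some $i$.
\end{lemma}

\begin{proof}
By \eqref{e.layers}, $N=A_{\le c}/A_{\le c-1}$ is linearly presented. If $v$ is another minimal generator of $A_{\le c}$, the identity $vu=uv$ gives a relation among the generators of $N$ that involves $u$. Hence some multihomogeneous relation of degree $c+1$ involves $u$. Its multidegree is that of some $y_iu$, and this monomial either lies in $A_{\le c-1}$ or is a multiple of another generator of degree $c$.
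\end{proof}

Suppose that $k$ contains distinct elements $t_1,\dots,t_r$, and let $\theta_j=\sum_i t_i^{\,j-1}y_i$ for $1\le j\le r$. For an $R$-module $N$, put $N^{(j)}=N/(\theta_1,\dots,\theta_j)N$. Here is the version of the tests in \cite{BS,GS} that we need.

\begin{lemma} \label{l.cartan}
Let $N$ be a finitely generated $\Z^r$-graded module, generated in total degree $c$ and linearly presented. Then $\reg N\le c$ if and only if the maps $\theta_j\colon N^{(j-1)}_{c+1}\to N^{(j-1)}_{c+2}$ are injective for $1\le j\le r$.
\end{lemma}

\begin{proof}
Let $U^{(j)}$ be the kernel of $\theta_j$ on $N^{(j-1)}$. The module $N$ has a finite filtration whose factors are shifts of polynomial rings in subsets of the variables. In each of these rings, by Vandermonde's determinant, $\theta_1,\dots,\theta_j$ are linearly independent or span all linear forms. So the Koszul homology $H_1(\theta_1,\dots,\theta_j;N)$ has finite length, and so does its quotient $U^{(j)}$. By \cite[Proposition 20.20]{E},
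\begin{equation} \label{e.reg}
\reg N^{(j-1)}=\max\bigl(\reg U^{(j)},\reg N^{(j)}\bigr).
\end{equation}
If $\reg N\le c$, it follows that every $U^{(j)}$ vanishes in degree $c+1$.

Conversely, suppose that they all vanish in that degree. We prove $\reg N^{(j)}\le c$ by descending induction, starting with $N^{(r)}$, which is concentrated in degree $c$. Assume the bound for $j$, and let $Q=N^{(j-1)}/U^{(j)}$. The module $N^{(j-1)}$ is linearly presented, so the exact sequence
\[ 0\to Q(-1)\to N^{(j-1)}\to N^{(j)}\to0 \]
shows that $\tor_1^R(Q,k)$ vanishes in degrees above $c+1$. Hence $U^{(j)}$ is generated in degrees at most $c+1$. It is zero in degree $c+1$, so it is concentrated in degree $c$. Now \eqref{e.reg} gives the bound for $j-1$.
\end{proof}

\begin{corollary} \label{c.test}
Whether $A$ is componentwise linear can be checked in time polynomial in $r$ and the number $m$ of its generators.
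\end{corollary}

\begin{proof}
The answer depends only on the characteristic. So we may work over $\mathbb{Q}$ with $t_i=i$, or over the smallest finite field of the given characteristic with at least $r$ elements. We check \eqref{e.layers} for $N=A_{\le c}/A_{\le c-1}$ and each $c\le r$. The relations of $N$ are generated in the multidegrees $\lcm(u,v)$ of pairs of generators of $A_{\le c}$. In each of these we check, in a vector space of dimension at most $m$, that all relations come from those of degree $c+1$. If they do, we apply Lemma~\ref{l.cartan}, which concerns spaces of dimension at most $mr^2$ and matrix entries of polynomial length.
\end{proof}

\section{Equivalent formulations} \label{s.equivalent}

We now bring in the anchors, completions, and test vectors defined in \eqref{e.anchor}--\eqref{e.test}. Condition \eqref{e.anchor} says that $x^\alpha$ is a socle monomial modulo the ideal obtained from $I$ by setting the variables outside $C$ equal to $1$. Note that $b_v\ge p_{\{v\}}\ge0$ for $v\notin C$, and that
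\[ I(q)=I_c:x^{\hat b}, \quad\text{where } c=|C|. \]

\begin{lemma} \label{l.exists}
The module $M_c$ is nonzero if and only if there is an anchor $(C,\alpha)$ with $|C|=c$.
\end{lemma}

\begin{proof}
If $x^e\in I_{c-1}\setminus I_c$, then $e(C)<p_C$ for some $C$ of size $c$. Raising one entry of $e|_C$ until the sum is $p_C-1$ gives an anchor. Conversely, extending an anchor by large entries outside $C$ gives a monomial in $I_{c-1}\setminus I_c$.
\end{proof}

\begin{definition} \label{d.isolated}
An anchor $(C,\alpha)$ with completion $b$ is \textbf{isolated} if $b(D)\ge p_D$ for all $D\ne C$ with $|D|\le|C|$.
\end{definition}

\begin{lemma} \label{l.isolated}
Let $(C,\alpha)$ be an anchor with test vector $q$, and let $c=|C|$. If $S/I(q)$ is sequentially CM, then the anchor is isolated. If the anchor is isolated, then $q_D\le2c+1$ for all $D$.
\end{lemma}

\begin{proof}
For $|D|\le c$, we have $(b-\hat b)(D)<q_D$ exactly when $b(D)<p_D$. Suppose that $S/I(q)$ is sequentially CM. Lemma~\ref{l.colon}(ii), applied to $q$ and $b-\hat b$, shows that
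\[ A=(x_D : |D|\le c,\ b(D)<p_D) \]
is componentwise linear. It contains $x_C$. Let $D\ne C$ satisfy $|D|\le c$ and $|D\setminus C|\le1$. Then $D$ is a proper subset of $C$, or $D=U\cup\{v\}$ with $U\subsetneq C$ and $v\notin C$. In both cases $b(D)\ge p_D$, by \eqref{e.anchor} or \eqref{e.completion}. So $x_C$ is a minimal generator of $A$, and no other generator divides any $x_ix_C$. Lemma~\ref{l.neighbor} gives $A=(x_C)$, which means that the anchor is isolated.

For an isolated anchor and $|D|\le c$, we have $p_D-\hat b(D)\le p_D-b(D)+2c\le2c+1$.
\end{proof}

The next proposition shows that the test vectors detect every obstruction.

\begin{proposition} \label{p.anchors}
The ring $S/I$ is sequentially CM if and only if $S/I(q)$ is sequentially CM for the test vector $q$ of every anchor.
\end{proposition}

\begin{proof}
One direction is Lemma~\ref{l.colon}(i). For the other, suppose that $S/I$ is not sequentially CM, and let $c$ be least with $\pd S/I_c>c$. Choose $a\in\N^n$ with $\tor^S_{c+1}(S/I_c,k)_a\ne0$. Then $x^a$ is a least common multiple of generators of $I_c$, so $x^a\in I_c$. Put $a'_i=\max(a_i-1,0)$.

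For a monomial ideal $J$, the degree $a$ part of the Koszul complex of $S/J$ has a basis indexed by the sets $\sigma\subseteq\supp a$ with $x^{a-\one_\sigma}\notin J$. It therefore depends only on which monomials $x^e$ with $a'\le e\le a$ lie in $J$. Since $\tor^S_{c+1}(S/I_{c-1},k)=0$, one of these monomials lies in $I_{c-1}\setminus I_c$. Take such an $e$ that is maximal. Then $e\ne a$, and $x_ix^e\in I_c$ for any $i$ with $e_i<a_i$. Consequently
\begin{equation} \label{e.near}
e(D)\ge p_D-1 \quad\text{whenever } |D|\le c.
\end{equation}
As $x^e\in I_{c-1}\setminus I_c$, equality holds for some $C$ of size $c$, and $(C,e|_C)$ is an anchor. Let $b$ be its completion and $q$ its test vector. Applying \eqref{e.near} to the sets $U\cup\{v\}$ in \eqref{e.completion} gives $e\ge b-\one$. Hence $a'\ge a-\one\ge b-2\cdot\one$, and so $a'\ge\hat b$.

It follows that $a-\hat b-\one_\sigma\ge0$ if and only if $\sigma\subseteq\supp a$. Multiplication by $x^{\hat b}$ thus identifies the Koszul complex of $S/(I_c:x^{\hat b})$ in degree $a-\hat b$ with that of $S/I_c$ in degree $a$. So $\pd S/I(q)>c$. Since $q_D=0$ for $|D|>c$, Lemma~\ref{l.pd} shows that $S/I(q)$ is not sequentially CM.
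\end{proof}

\begin{example} \label{e.tetra}
Consider a tetrahedral curve, with exponents $p_{ij}$ for $1\le i<j\le4$. The anchors on $C=\{1,2\}$ are the $\alpha\in\N^2$ with $\alpha_1+\alpha_2=p_{12}-1$, and
\[ b_v=\max(0,\ p_{1v}-\alpha_1,\ p_{2v}-\alpha_2) \qquad (v=3,4). \]
The anchor is isolated when $b_3+b_4\ge p_{34}$. The existence of an anchor on $C$ that is not isolated is the partition problem of \cite[Corollary 3.7]{F}.
\end{example}

\section{Reduction to the critical anchors} \label{s.critical}

The number of anchors grows with the exponents. In this section we discard all but a bounded number on each set $C$. Throughout, $c=|C|$ and $L_c=(2c+1)\,c!$.

\begin{definition} \label{d.critical}
The \textbf{walls} of $C$ are the following affine functions of $\alpha$:
\begin{align*}
&\alpha(U)-p_U && (\emptyset\ne U\subsetneq C),\\
&\bigl(p_{U\cup\{v\}}-\alpha(U)\bigr)-\bigl(p_{U'\cup\{v\}}-\alpha(U')\bigr) && (U,U'\subsetneq C,\ v\notin C).
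\end{align*}
An anchor $(C,\alpha)$ is \textbf{critical} if $\alpha$ is the solution of a nonsingular system
\begin{equation} \label{e.system}
\alpha(C)=p_C-1,\quad f_1(\alpha)=r_1,\quad\dots,\quad f_{c-1}(\alpha)=r_{c-1},
\end{equation}
where the $f_j$ are walls and the $r_j$ are integers with $|r_j|\le L_c$.
\end{definition}

\begin{lemma} \label{l.segment}
Let $(C,\alpha)$ be an anchor with completion $b$ that is not critical. There are a nonzero $\delta\in\Z^C$ and an $\epsilon\in\Z^n$ such that, for every integer $s$ with $|s|\le2c+1$, the pair $(C,\alpha+s\delta)$ is an anchor with completion $b+s\epsilon$.
\end{lemma}

\begin{proof}
Every anchor with $c=1$ is critical, so $c\ge2$. Consider the sum of the coordinates, together with the linear parts of the walls $f$ with $|f(\alpha)|\le L_c$. These forms have coefficients $0,\pm1$, and their rank is less than $c$. By Cramer's rule they vanish on a nonzero integer vector $\delta$ whose entries have absolute value at most $(c-1)!$.

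Adding $\delta$ changes the value of a wall by at most $c!$. So on the points $\alpha+s\delta$ with $|s|\le2c+1$, each wall is constant or keeps a strict sign. The walls of the first kind therefore remain nonnegative. Those with $|U|=1$ show that $\alpha+s\delta\in\N^C$, and so we have an anchor. The walls of the second kind show that a set $U$ attaining the maximum in \eqref{e.completion} at $\alpha$ attains it at all these points. Put $\epsilon_v=-\delta(U)$ for $v\notin C$, with such a $U$, and let $\epsilon=\delta$ on $C$.
\end{proof}

There are finitely many anchors on $C$, and we order them lexicographically. One of $\alpha\pm\delta$ is larger than $\alpha$. In particular, the largest anchor on $C$ is critical.

\begin{proposition} \label{p.slide}
Suppose that all critical anchors on $C$ are isolated. Then all anchors on $C$ are isolated, and each has the same test vector as some critical anchor on $C$.
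\end{proposition}

\begin{proof}
Fix $D\ne C$ with $|D|\le c$. Among the anchors on $C$ that minimize $b(D)$, take the largest, $\alpha$. If it were not critical, the anchors $\alpha\pm\delta$ of Lemma~\ref{l.segment} would give the values $b(D)\pm\epsilon(D)$. Then $\epsilon(D)=0$ and both would be minimizers, contrary to the choice of $\alpha$. So the minimum is attained at a critical anchor, and it is at least $p_D$. This proves the first claim.

Now let $\alpha$ be the largest anchor on $C$ with a given test vector $q$, and suppose that it is not critical. We obtain a contradiction by showing that $\alpha\pm\delta$ also have test vector $q$. Completions are nonnegative, so taking $s=\pm3$ in Lemma~\ref{l.segment} gives $b_i\ge3|\epsilon_i|$. If $\epsilon_i\ne0$, then $b_i$ and $b_i\pm\epsilon_i$ are therefore all at least $2$. Thus
\[ \widehat{b\pm\epsilon}=\hat b\pm\epsilon. \]
Let $|D|\le c$. If $\epsilon(D)=0$, the three test vectors agree at $D$ by \eqref{e.test}. If $\epsilon(D)\ne0$, then $D\ne C$, since $\epsilon(C)=\delta(C)=0$. The anchors $\alpha\pm(2c+1)\delta$ are isolated, so
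\[ b(D)-p_D\ge(2c+1)\,|\epsilon(D)|. \]
For $s\in\{0,\pm1\}$ this gives $(b+s\epsilon)(D)\ge p_D+2c$, and hence $(\hat b+s\epsilon)(D)\ge p_D$. So all three test vectors are zero at $D$.
\end{proof}

We can now prove the criterion.

\begin{theorem} \label{t.main}
The ring $S/I(p)$ is sequentially CM if and only if each critical anchor $(C,\alpha)$, with completion $b$ and test vector $q$, satisfies:
\begin{enumerate}[(i)]
\item $b(D)\ge p_D$ for all $D\ne C$ with $|D|\le|C|$;
\item $S/I(q)$ is sequentially CM.
\end{enumerate}
When (i) holds, no entry of $q$ exceeds $2|C|+1$. The ring is CM if and only if, in addition, the sets $C$ of all critical anchors have the same size.
\end{theorem}

\begin{proof}
Condition (ii) is necessary by Proposition~\ref{p.anchors}. Lemma~\ref{l.isolated} then gives the necessity of (i), as well as the bound on $q$. If both conditions hold for the critical anchors, then (ii) holds for all anchors by Proposition~\ref{p.slide}, and $S/I$ is sequentially CM by Proposition~\ref{p.anchors}. The last claim follows from Lemmas~\ref{l.pd} and~\ref{l.exists}, because a set that carries an anchor carries a critical one.
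\end{proof}

\begin{corollary} \label{c.height}
Fix $h$, and consider the vectors $p$ with $p_D=0$ for $|D|>h$.
\begin{enumerate}[(i)]
\item There are $O(n^{2h-1})$ critical anchors, and both the CM and the sequentially CM property of $S/I(p)$ can be decided in polynomial time.
\item There is a list of $O(n^{3h-1})$ linear inequalities and congruences, depending only on $n$ and $h$, such that over any field both properties depend only on which members of the list $p$ satisfies. Each member involves at most $3h$ exponents, its coefficients are bounded in terms of $h$, and the moduli are at most $h!$.
\end{enumerate}
\end{corollary}

\begin{proof}
A set $C$ of size $c$ has at most $4^cn$ walls, and hence at most $(4^c(2L_c+1)n)^{c-1}$ systems \eqref{e.system}. Only sets with $c\le h$ carry anchors, which gives the count. We solve each nonsingular system, keep the solution if it is an anchor, and check condition (i) of the theorem. If that holds, $I^*(q)$ is generated in degrees at most $h$ in at most $(2h+1)n$ variables. So condition (ii) can be checked in polynomial time by Proposition~\ref{p.dual} and Corollary~\ref{c.test}.

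For the second part, note that the matrix of \eqref{e.system} does not depend on $p$ and has determinant at most $c!$ in absolute value. The solution $\alpha$ is an affine function of at most $2c-1$ exponents, and its integrality is expressed by congruences modulo the determinant. For each nonsingular system, put these congruences in the list. Add the inequalities in \eqref{e.anchor}, the inequality $p_C\ge1$, the comparisons between the terms of each maximum \eqref{e.completion}, and the comparisons of these terms and of the $\alpha_u$ with $2$. Their truth values determine whether $\alpha$ is an anchor and select affine formulas for $b$ and $\hat b$. Finally, for each $D$ with $|D|\le c$ and each possible choice of formulas for the entries in $D$, add $b(D)\ge p_D$ and $p_D-\hat b(D)\ge j$ for $1\le j\le2c+1$.

Each system contributes $O(n^h)$ conditions, and each condition involves at most $(2c-1)+c+1=3c$ exponents. Together they determine which sets carry critical anchors, whether these anchors are isolated, and, if so, their test vectors. Theorem~\ref{t.main} finishes the proof.
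\end{proof}

When all components have height two, $I^*(q)$ is an edge ideal. By Fr\"oberg's theorem \cite{Fr}, condition (ii) then says that a graph on at most $5n$ vertices is chordal. In Example~\ref{e.tetra}, the wall $(p_{14}-\alpha_1)-(p_{24}-\alpha_2)$ vanishes when $2\alpha_1=p_{12}+p_{14}-p_{24}-1$. Whether this equation has an integer solution is the parity condition of \cite[Theorem 5.3(iv)]{F}. The next example shows that every modulus is needed in some height.

\begin{example} \label{e.modc}
Let $c\ge2$, $t\ge1$, and $n=2c$, and split $[n]$ into sets $A$ and $B$ of size $c$. Put
\[ J=\bigcap_{|D|=c}P_D^{\,t}, \qquad I=J\cap P_A^{\,t+1}\cap P_B^{\,t+1}. \]
Then $S/I$ is CM if and only if $c$ does not divide $t$.

Indeed, $S/J$ is CM of dimension $c$, since $J$ is a symbolic power of the ideal of a matroid \cite{MT,V}. The module $N_A=J/(J\cap P_A^{\,t+1})$ has as a basis the $x^a$ with $a(A)=t$ and $a_v\ge\max_{u\in A}a_u$ for all $v\in B$. It is free of finite rank over $k[x_v:v\in B]$, so it is CM of dimension $c$, and likewise for $N_B$. There is an exact sequence $0\to J/I\to N_A\oplus N_B\to Q\to0$, where $Q$ is spanned by the monomials common to the two bases. In such a monomial every exponent equals $t/c$. If $c\nmid t$, then $Q=0$, so $J/I$ and $S/I$ are CM. If $c\mid t$, then $Q\cong k$, so $J/I$ and $S/I$ have depth one.
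\end{example}

\section{Final cases: bounded dimension} \label{s.final}

When the dimension is small and $n$ is large, the height is large and Theorem~\ref{t.main} has many conditions. Here the two properties behave differently. We write $\bar F=[n]\setminus F$. We use Reisner's criterion \cite{R}: a complex is CM if and only if the link of each face, including the empty face, has no reduced homology over $k$ below its dimension. The void complex counts as CM.

Suppose first that $p_D=0$ for $|D|\ne n-d$, where $d<n$. For $a\in\N^n$, let $\Delta_a$ be the complex generated by the $d$-element sets $F$ with $a(\bar F)<p_{\bar F}$. By \cite[Theorem 1.6]{MT}, $S/I$ is CM if and only if every $\Delta_a$ is CM. We show that vectors of bounded support suffice.

\begin{proposition} \label{p.support}
In this situation, $S/I$ is CM if and only if $\Delta_a$ is CM for every $a\in\N^n$ with at most $2\cdot3^d(d+1)!$ nonzero entries.
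\end{proposition}

\begin{proof}
Assume the condition on vectors of small support, and fix any $a$ for which $\Delta=\Delta_a$ is not void. We must show that $\Delta$ is CM.

We first concentrate $a$ near a given set $W\subseteq[n]$ with $|W|>d$. Divide with remainder,
\[ a(\bar W)=\lambda_W\,(|W|-d)+\rho, \qquad 0\le\rho<|W|-d, \]
and fix $g\in\N^{\bar W}$ with $g\le a|_{\bar W}$ and $g(\bar W)=\rho$. Let $a^W$ be equal to $a+\lambda_W\one$ on $W$ and to $g$ on $\bar W$. It is supported in $W^+=W\cup\supp g$, which has at most $2|W|$ elements, and $|a^W|=|a|+d\lambda_W$. With $e^W=a^W-\lambda_W\one$, every $d$-element set $F$ satisfies
\[ a^W(\bar F)=|a|-e^W(F), \qquad\text{whereas}\qquad a(\bar F)=|a|-a(F). \]
We have $e^W\le a$, with equality on $W$. So $\Gamma(W)=\Delta_{a^W}$ is a subcomplex of $\Delta$ that contains every facet of $\Delta$ lying in $W$. Moreover,
\begin{equation} \label{e.mono}
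\Gamma(W)\subseteq\Gamma(Z) \quad\text{whenever } W^+\subseteq Z.
\end{equation}
Indeed, $\lambda_Z\le\lambda_W$. On $Z$ we have $e^Z=a\ge e^W$, and for $i\notin Z$ we have $e^Z_i\ge-\lambda_Z\ge-\lambda_W=e^W_i$.

Next we attach a set $W_\tau$ to each face $\tau$ of $\Delta$. Let $W_\emptyset$ consist of a facet and one more element of $[n]$. For $\tau\ne\emptyset$, let $W_\tau$ be the union of a facet containing $\tau$ and the sets $(W_{\tau\setminus\{v\}})^+$ for $v\in\tau$. By induction, $|W_\tau|\le3^j\,j!\,(d+1)$, where $j=|\tau|$. So $\Gamma_\tau=\Gamma(W_\tau)$ is CM by hypothesis. It has dimension $d-1$ and contains $\tau$, and by \eqref{e.mono} it increases with $\tau$.

We conclude with an acyclic carrier argument. Let $\Lambda$ be the link in $\Delta$ of a face $\sigma$, and let $\ell=\dim\Lambda$. For $\tau\in\Lambda$, let $\Lambda_\tau$ be the link of $\sigma$ in $\Gamma_{\sigma\cup\tau}$. This subcomplex of $\Lambda$ contains $\tau$, increases with $\tau$, and has no reduced homology below dimension $\ell$. For $\dim\tau<\ell$, beginning with $\tau=\emptyset$, choose a chain $H(\tau)$ in $\Lambda_\tau$ with
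\[ \partial H(\tau)=\tau-H(\partial\tau), \]
extending $H$ linearly. This is possible because, by induction, the right side is a cycle of $\Lambda_\tau$ of dimension less than $\ell$. Every reduced cycle $z$ of $\Lambda$ of dimension less than $\ell$ then equals $\partial H(z)$. So $\Delta$ is CM.
\end{proof}

With components of two different heights one can no longer concentrate $a$ in this way, and the exponents can prescribe the size of its support. Let $Y$ be a family of three-element subsets of $[n]$. For $W\subseteq[n]$, let $Y_W$ be the complex generated by the members of $Y$ that lie in $W$.

\begin{lemma} \label{l.embedded}
Let $n\ge5$ and $s\ge1$, and put
\[ J=\bigcap_{|G|=4}P_{\bar G}^{\,s}, \qquad I=J\cap\bigcap_{F\in Y}P_{\bar F}^{\,s+2}. \]
Then $S/I$ is sequentially CM if and only if $Y_W$ is CM for every $W$ with $|W|=s+4$.
\end{lemma}

\begin{proof}
The ring $M_{n-4}=S/J$ is CM by \cite{MT,V}, so the condition is that $M_{n-3}=J/I$ be CM. Let $x^a\in J\setminus I$, and choose $F\in Y$ with $a(\bar F)\le s+1$. For each $v\notin F$ we have $a(\bar F)-a_v\ge s\ge1$. It follows that exactly $s+1$ of the entries outside $F$ equal $1$, and that the others are $0$. Choose distinct $v,v'\notin F$ with $a_v=a_{v'}=1$. For $u\in F$, the set $G=(F\setminus\{u\})\cup\{v,v'\}$ gives $s-1+a_u\ge s$, so $a_u\ge1$.

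Thus $W=\supp a$ has $s+4$ elements and contains $F$, and $x^a$ is $x_W$ times a monomial supported in $F$. Conversely, every monomial of this form, with $F\in Y$, $F\subseteq W$, and $|W|=s+4$, lies in $J\setminus I$. Multiplying it by a variable outside $W$ makes the support too large, and so gives zero in $J/I$. Up to shifts, $J/I$ is therefore the direct sum of the Stanley-Reisner rings of the nonvoid $Y_W$ with $|W|=s+4$. They all have dimension three, and the lemma follows.
\end{proof}

\begin{proposition} \label{p.hard}
Over any field, it is NP-hard to decide whether the ring $S/I$ of Lemma~\ref{l.embedded} fails to be sequentially CM.
\end{proposition}

\begin{proof}
It is NP-hard to decide whether a graph $G$ has a vertex cover with at most $r$ vertices \cite{K}. Replacing each edge by a path of length three raises the size of a smallest cover by exactly the number of edges, as in \cite{P}. So we may assume that $G$ comes with a partition into independent sets $V_1,V_2,V_3$. After adding isolated vertices, each of them has more than $r$ elements. Take three more sets $V_4,V_5,V_6$ of size $r+1$, and identify the disjoint union of the six sets with $[n]$. A triple has \emph{type} $ijl$ if it has one element in each of $V_i$, $V_j$, and $V_l$.

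Let $B$ be the complex with facets
\[ 126,\quad135,\quad234,\quad156,\quad246,\quad345. \]
It is an octahedron with the opposite triangles $123$ and $456$ removed. So it is connected, its vertex links are connected, and $H_1(B;k)\cong k$ is generated by the boundary of $123$. Let $Y$ consist of all triples whose type is a facet of $B$, together with the triples of type $123$ that contain an edge of $G$. Put $s=n-r-4$, which is positive.

Let $|W|=s+4=n-r$. Then $W$ meets all six sets. Let $B_W$ be the complex generated by the triples in $W$ whose type is a facet of $B$. Any choice of one element in each $W\cap V_i$ spans a copy of $B$. We obtain $B_W$ from this copy by repeatedly duplicating a vertex $v$, that is, by attaching a second cone over the link of $v$. This keeps the complex and all its vertex links connected. It also preserves $H_1$, by Mayer-Vietoris, because the link of $v$ is connected and already lies in a cone. Hence $H_1(B_W;k)\cong k$, generated by the boundary of any triple of type $123$ in $W$.

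If $W$ contains no edge of $G$, then $Y_W=B_W$, which is not CM. If $W$ contains an edge, then $Y_W$ arises from $B_W$ by adding at least one triangle of type $123$, and no new edges. The first homology vanishes and the links stay connected, so $Y_W$ is CM. By Lemma~\ref{l.embedded}, $S/I$ fails to be sequentially CM exactly when some $r$ elements of $[n]$ meet every edge of $G$.
\end{proof}

It remains to assemble the second theorem of the introduction.

\begin{theorem} \label{t.final}
\begin{enumerate}[(a)]
\item Fix $h$, and suppose that $p_D=0$ for $|D|>h$. Whether $S/I(p)$ is CM, and whether it is sequentially CM, can be decided in polynomial time. Over a given field, both answers depend only on which of $O(n^{3h-1})$ explicit linear inequalities and congruences $p$ satisfies. Each involves at most $3h$ exponents, and the moduli are at most $h!$.
\item Fix $d$, and suppose that $p_D=0$ for $|D|\ne n-d$. Whether $S/I(p)$ is CM can be decided in polynomial time.
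\item Deciding whether $S/I(p)$ is sequentially CM is coNP-complete for rings of dimension four, even if all exponents are at most $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Corollary~\ref{c.height}.

For (b), let $w=2\cdot3^d(d+1)!$, and let $m$ be the number of positive exponents. By Proposition~\ref{p.support} it suffices to treat, for each set $Z$ with $|Z|\le w$, the vectors $a$ supported in $Z$. The exponents cut $\N$ into at most $m+1$ intervals, and $\Delta_a$ depends only on which interval contains $a(Z')$ for each $Z'\subseteq Z$. There are at most $(m+1)^{2^w}$ such patterns. Whether a pattern occurs is an integer program in at most $w$ unknowns, which Lenstra's algorithm \cite{L} solves in polynomial time. Each resulting complex has at most $2^dm$ faces, so Reisner's criterion can be checked in polynomial time.

In (c), hardness is Proposition~\ref{p.hard}, where the dimension is four and the exponents are at most $s+2\le n$. If a ring $S/I(p)$ of dimension four is not sequentially CM, then $\tor^S_{c+1}(S/I_c,k)_a\ne0$ for some $c\ge n-4$ and some $a$ with entries at most $\max_Dp_D$. In degree $a$, the Koszul complex has $O(n^4)$ basis elements in homological degrees $c$ and above. So $(c,a)$ is a certificate that can be verified in polynomial time.
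\end{proof}

One case is left open. The reduction in Proposition~\ref{p.hard} relies on embedded components, and we do not know whether the CM property of an unmixed $I(p)$ can be decided in polynomial time when its height, its dimension, and its exponents are all unbounded.

\end{document}
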